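\documentclass[11pt]{article}

\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage{enumitem}
\usepackage{microtype}
\usepackage{hyperref}
\hypersetup{hidelinks}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\SC}{\operatorname{SC}}
\newcommand{\plu}{\operatorname{plu}}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\tail}{\operatorname{tail}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\eps}{\varepsilon}
\newcommand{\rCR}{\rho_{\mathrm{CR}}}
\newcommand{\rcand}{\rho^{\mathrm{cand}}}
\newcommand{\rtour}{\rho^{\mathrm{tour}}}

\title{Compressing Hard Elections in Metric Voting:\\
The Exact Distortion at Spread Three\\ and a Local-to-Global Principle}
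\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The optimal metric distortion $\rho^\star$ of randomized voting is known to lie between $2.11264$ and $2.1248$. Charikar and Ramakrishnan conjectured that their lower bound is the answer. We prove a matching upper bound for all metrics of \emph{spread} at most $3$, meaning that each voter's nonzero distances to the candidates are within a factor $3$ of one another. The same lottery is optimal for all metrics with equidistant candidates. Both classes contain the metrics behind the lower bound, and the numbers of voters and candidates are arbitrary.

For unrestricted metrics we prove a local-to-global theorem. If every $k$ candidates of an election admit a lottery of distortion $\rho\ge2$, then the whole election admits one of distortion $\rho+O(\sqrt{\log k/k})$, and this lottery depends only on aggregate $k$-wise comparisons. Hence $k$-tournament rules approach $\rho^\star$, and $\rho^\star$ can be computed to any precision. Both theorems are proved by shrinking a hypothetical hard election until it has a form that can be ruled out. The conjecture for unrestricted metrics remains open.
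\end{abstract}

\section{Introduction}\label{sec:intro}

A voting rule that sees only rankings cannot tell a strong preference from a weak one. Randomization lets the rule hedge against this uncertainty, and the metric distortion framework measures how much hedging achieves. Voters and candidates are points of a hidden metric space, and voters rank nearer candidates higher. A rule has distortion $\rho$ if its expected social cost is always within a factor $\rho$ of the cost of the best candidate.

For deterministic rules the optimum is $3$~\cite{ABEPS18,GHS20}. The randomized optimum $\rho^\star$ is unknown. Charikar and Ramakrishnan~\cite{CR22} proved a lower bound of about $2.11264$ and conjectured that it is tight. Their proof uses what they call $(0,1,2,3)$-metrics, and even for these they could show only an upper bound of $2.1397$. The general upper bound has since dropped to $2.75271$~\cite{CRWW24}, $5/2$~\cite{Frank26,Ye26}, $2.1441$~\cite{Shah26}, and $2.1248$~\cite{CFHRWY26}. The last bound comes from $g$-stable lotteries, a family that cannot do better than $2.1232$~\cite{CFHRWY26}.

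A parallel line of work asks whether simple rules can match these guarantees. Jia and Peng~\cite{JP26} compress a lottery to a short uniform list, provided every candidate in its support has bounded distortion. They use this to approach $5/2$, and they note that the true optimum may be lower. Rules that see only comparisons among a few candidates at a time have likewise been measured against explicit constants rather than against $\rho^\star$~\cite{CRTW25,CFHRWY26}. The benchmark that matters in these works is the unknown optimum.

\begin{quote}
\emph{Is the Charikar--Ramakrishnan constant the true limit of randomized voting? How large must an election be to exhibit that limit, and how much of it must a rule see to reach it?}
\end{quote}

We answer the first question affirmatively for two broad classes of metrics. For all metrics, we answer the second with bounds that depend only on the desired accuracy. In both cases we apply compression to the evidence that an election is hard, rather than to the output of a rule.

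\subsection{Our Results}

We first give a formula for the constant. For $0\le z\le y\le x$ with $x+y<1$, put $\omega=(y^2+z^2)/(1-x)$ and
\begin{equation}\label{eq:NQ}
N=1-x^2-y^2-z^2,\qquad
Q=2-x-y+(x-z)(x-\omega)+\frac{(y-z)(y-\omega)}{1-x-y}.
\end{equation}
Define
\begin{equation}\label{eq:constant}
\lambda_*=\max_{0\le z\le y\le x\le 1/4}\frac NQ,
\qquad
\rCR=1+2\lambda_*.
\end{equation}
We prove that $2.1126<\rCR<2.1127$. We also show that $\rCR$ is exactly the best lower bound obtainable from the construction in~\cite{CR22}, evaluated numerically there as $2.11264$.

A metric has \emph{spread at most $3$} if $d(v,j)\le 3d(v,i)$ for every voter $v$ and all candidates $i,j$ with $d(v,i)>0$. Different voters may live on entirely different scales. A metric has \emph{equidistant candidates} if all nonzero distances between candidates are equal. In this case the voters may be anywhere.

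\begin{theorem}\label{thm:exact}
Every profile has a lottery whose distortion is at most $\rCR$ on all consistent metrics that have spread at most $3$ or have equidistant candidates. No voting rule guarantees a smaller constant, even on metrics with both properties.
\end{theorem}

Every metric with voter--candidate distances in $\{0\}\cup[1,3]$ has spread at most $3$. Theorem~\ref{thm:exact} therefore closes the gap for $(0,1,2,3)$-metrics left in~\cite{CR22}. It also shows that an improved lower bound would need a different kind of metric.

Our second theorem places no restriction on the metric. Call two profiles on the same candidates \emph{$k$-equivalent} if every ordering of at most $k$ candidates is held by the same fraction of voters in both. A \emph{$k$-tournament rule}~\cite{CRTW25} returns the same lottery on $k$-equivalent profiles.

\begin{theorem}\label{thm:local}
Let $k\ge2$ and $\rho\ge2$. Suppose that every restriction of a profile $P$ to at most $k$ candidates has a lottery of distortion at most $\rho$. Then a single lottery has distortion at most $\rho+60\sqrt{\ln k/k}$ on every profile that is $k$-equivalent to $P$.
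\end{theorem}

\paragraph{Small elections determine the optimum.}
Let $\rcand_k$ be the optimal distortion for elections with at most $k$ candidates. Let $\rtour_k$ be the optimal distortion of $k$-tournament rules on elections of any size.

\begin{corollary}\label{cor:computable}
For every $k\ge2$,
\[
\rcand_k\le\rho^\star\le\rtour_k\le\rcand_k+60\sqrt{\frac{\ln k}{k}}.
\]
Moreover, there is an algorithm that, given a rational $\eps>0$, computes $\rho^\star$ to within $\eps$.
\end{corollary}

Thus comparisons among $O(\eps^{-2}\log(1/\eps))$ candidates at a time suffice for distortion $\rho^\star+\eps$, whatever the value of $\rho^\star$ is.

\paragraph{Deleting and merging candidates.}
The $(0,1,2,3)$-metrics impose one linear constraint per candidate, which we call a singleton constraint. Section~\ref{sec:singleton} solves this system exactly. A scheduling argument shows that only the three largest dual weights matter, and these are the variables in~\eqref{eq:constant}. Section~\ref{sec:cuts} treats a much larger system that captures both classes in Theorem~\ref{thm:exact}. If it were infeasible, we could delete candidates, discard voters, and merge candidates until some lottery violated every singleton constraint at once. We show that no such lottery exists.

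\paragraph{Sampling an obstruction.}
If an election has no good lottery, then it has an \emph{obstruction}: a lottery that loses badly to each candidate in its own support, under a metric chosen for that candidate. Section~\ref{sec:robust} shows that no candidate in an obstruction is much costlier than the obstruction itself. This is an analogue of the support condition of~\cite{JP26}, and here it holds automatically. A small random sample of an obstruction is therefore still an obstruction, which gives Theorem~\ref{thm:local}.

\paragraph{What is not proved.}
We do not prove that $\rho^\star=\rCR$, and we do not lower the numerical bound $2.1248$ for unrestricted metrics. The algorithm in Corollary~\ref{cor:computable} is far too slow to run at a useful precision.

\subsection{Further Related Work}

\paragraph{Randomized metric distortion.}
Anshelevich and Postl~\cite{AP17} proved the lower bound $2$ and studied restricted spaces such as the line. Pulyassary and Swamy~\cite{PS21} showed, independently of~\cite{CR22}, that $2$ is not achievable. The closest work to Theorem~\ref{thm:exact} is~\cite{CR22}, which also settles the case of three candidates. The singleton constraints and the lower-bound elections come from that paper. Bounding costs by integrating over distance thresholds is the biased-metric method of~\cite{CR22,CRWW24}.

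\paragraph{Restricted information.}
Charikar, Ramakrishnan, Tan, and Wang~\cite{CRTW25} introduced $k$-tournament rules. They showed that deterministic ones approach the deterministic optimum as $k$ grows. Corollary~\ref{cor:computable} is the randomized counterpart. Cai et al.~\cite{CFHRWY26} proved that $\rtour_3=7/3$.

\paragraph{Bounded randomness.}
Cai, Gao, Ramakrishnan, and Wang~\cite{CGRW26} beat distortion $3$ with a uniform list of constant length. Jia and Peng~\cite{JP26} reduced the length to $164$. Seddighin and Seddighin~\cite{SS26} showed that two candidates suffice if their probabilities may differ. Our sampling step follows the pattern of~\cite{CGRW26,JP26}, but its purpose is to preserve hardness.

\paragraph{Fixed points and complementarity.}
We use the Knaster--Kuratowski--Mazurkiewicz lemma~\cite{KKM29} and a standard fact about semimonotone matrices~\cite[Section~3.9]{CPS92}. Scoring a candidate by a function of the lottery mass ranked below it, as in Section~\ref{sec:robust}, is a device from~\cite{CLRVW25}.

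\section{Preliminaries}\label{sec:prelim}

A profile $P$ consists of strict rankings $\succ_v$ of a finite candidate set $C$, one for each voter $v$ in a finite set $V$. Its restriction to a nonempty set $S\subseteq C$ is $P|_S$. We write $\E_v$ and $\Pr_v$ for averages over a uniform voter. The fraction of voters with $i\succ_v j$ is $s_{i\succ j}$, so $s_{i\succ i}=0$. The fraction ranking $i$ first is $\plu(i)$. A set is a \emph{prefix} of $v$ if she ranks all its members above all other candidates, and a \emph{suffix} if its complement is a prefix.

Metrics on $V\cup C$ may place distinct points at distance zero. A metric $d$ is \emph{consistent} with $P$ if $i\succ_v j$ implies $d(v,i)\le d(v,j)$. Put $\SC(j)=\E_v\,d(v,j)$, and $\SC(p)=\sum_jp(j)\SC(j)$ for a lottery $p\in\Delta(C)$. The lottery has distortion at most $\rho$ on a class of metrics if $\SC(p)\le\rho\SC(o)$ for every consistent metric in the class and every $o\in C$. When no class is named, all metrics are allowed. For a fixed lottery $p$, let
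\[
r_v(j)=p(\{l:j\succ_v l\})
\]
be the mass that $v$ ranks below $j$.

\subsection{Standard distortion facts}

In a consistent metric, the triangle inequality gives
\begin{equation}\label{eq:triangle}
j\succ_v i\ \Longrightarrow\ d(i,j)\le2d(v,i),
\qquad\qquad
\SC(j)-\SC(i)\le s_{i\succ j}\,d(i,j).
\end{equation}
The first statement implies $s_{j\succ i}\,d(i,j)\le2\SC(i)$. Combining this with the second yields the familiar bound~\cite{ABEPS18}
\begin{equation}\label{eq:pairwise}
s_{j\succ i}\SC(j)\le(s_{j\succ i}+2s_{i\succ j})\SC(i)\le2\SC(i).
\end{equation}

The next proposition is needed only for Theorem~\ref{thm:local} and its corollary.

\begin{proposition}[\cite{CR22,CRWW24}]\label{prop:known}
\leavevmode
\begin{enumerate}[label=(\roman*)]
\item A lottery $p$ has distortion at most $1+2\lambda$ if and only if
\[
\E_v\sum_jp(j)\min_{l:\,j\succeq_v l}\xi_l\le\lambda\,\E_v\max_{a\succeq_v b}(\xi_a-\xi_b)
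\]
for all $\xi\in\mathbb R^C$ with $\min_j\xi_j=0$. In particular, its distortion depends only on the fraction of voters holding each ranking.
\item A Maximal Lottery, which is defined from the numbers $s_{i\succ j}$ alone, has distortion at most $3$.
\end{enumerate}
\end{proposition}

\subsection{Two lemmas about the simplex}

\begin{lemma}[\cite{KKM29}]\label{lem:kkm}
Let $K_i\subseteq\Delta(C)$ be closed for each $i\in C$. If every lottery $p$ belongs to $K_i$ for some $i\in\supp(p)$, then $\bigcap_iK_i\ne\emptyset$.
\end{lemma}

The second lemma is standard in linear complementarity theory~\cite{CPS92}. We include its short proof.

\begin{lemma}[Subtraction]\label{lem:subtract}
Let $A$ be a square matrix indexed by a finite set $T$. Suppose that every nonempty $S\subseteq T$ has some $q_S\in\Delta(S)$ with $(Aq_S)_i\le0$ for all $i\in S$. Then every nonzero vector $p\ge0$ has $(Ap)_i\le0$ for some $i\in\supp(p)$.
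\end{lemma}

\begin{proof}
Let $p$ be a counterexample whose support $S$ is minimal. Put $p'=p-\alpha q_S$, with $\alpha>0$ as large as possible subject to $p'\ge0$. Then $(Ap')_i\ge(Ap)_i>0$ for all $i\in S$. So $p'$ is nonzero and is a counterexample with smaller support.
\end{proof}

\section{Solving the singleton constraints}\label{sec:singleton}

Throughout Sections~\ref{sec:singleton} and~\ref{sec:cuts} we write $\lambda=\lambda_*$. The \emph{singleton constraint} of candidate $i$ is
\begin{equation}\label{eq:singleton}
\sum_js_{i\succ j}\,p(j)\le\lambda\bigl(1-\plu(i)\bigr).
\end{equation}

\subsection{A scalar inequality}

For $0\le z\le y\le x$ with $x+y<1$, define
\[
h=x+y,\quad D=1-h,\quad\delta=x-y,\quad e=\frac{\delta}{1-x},\quad
W=\frac1{1-x}\Bigl(x-z+\frac{y-z}{D}\Bigr)\ge0.
\]
The identities $xD+y=h(1-x)$ and $1+D=(2+e)(1-x)$ give $W=(h-(2+e)z)/D$. Regrouping~\eqref{eq:NQ}, and then using $1-y(2+e)=D(1+e)$, we obtain
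\begin{align}
Q&=2-h+x(x-z)+\frac{y(y-z)}D-(y^2+z^2)W\label{eq:Q1}\\
&=2-h+x^2+y^2-z(h+ye)-z^2W.\label{eq:Q2}
\end{align}

\begin{lemma}\label{lem:scalar}
We have $0.5563<\lambda_*<0.55635$. Moreover, $\lambda_*Q\ge N$ whenever $0\le z\le y\le x$ and $h\le6/7$.
\end{lemma}

The proof is an elementary calculation, given in Section~\ref{sec:constant}.

\subsection{Answering a distribution over constraints}

\begin{proposition}\label{prop:singleton}
Every profile has a lottery satisfying all singleton constraints.
\end{proposition}

\begin{proof}
One candidate is trivial. For two candidates with plurality scores $a$ and $b$, choose probabilities proportional to $a^2$ and $b^2$, and use $ab^2/(a^2+b^2)\le b/2$. Now let $|C|\ge3$.

By the minimax theorem, it suffices to find for each $w\in\Delta(C)$ a lottery satisfying the $w$-average of the constraints. By continuity we may assume that $w_1\ge w_2\ge\dots>0$. Write $p_j=p(j)$. We construct $p$ so that every ranking $\succ$, with top candidate $t$, satisfies
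\begin{equation}\label{eq:Phi}
\Phi:=\sum_{i\succ j}w_ip_j+\lambda w_t\le\lambda.
\end{equation}
Averaging~\eqref{eq:Phi} over the voters then finishes the proof.

Put $x=w_1$ and $y=w_2$. If $1-x<\lambda(x-y)$, put all the mass on candidate $1$. Then $\Phi=\lambda x$ when $t=1$, and $\Phi\le1-x+\lambda y<\lambda x$ otherwise.

In the remaining case, $\alpha_0:=1-\lambda W$ is an increasing function of $z$ that is nonnegative at $z=y$. Let $z$ be the least point of $[w_3,y]$ at which $\alpha_0\ge0$. Thus $z=w_3$ or $\alpha_0=0$. Set $p_j=\alpha_jw_j$, where
\[
\alpha_1=1+\frac{\lambda(x-z)}x,\qquad
\alpha_2=\alpha_0+\frac{\lambda(y-z)}{yD},\qquad
\alpha_j=\alpha_0\quad(j\ge3).
\]
The definition of $W$ gives $\sum_jp_j=1$. Hence $\alpha_1-1=(1-x)(\alpha_1-\alpha_2)+D(\alpha_2-\alpha_0)$, which rearranges to
\[
(1-x)(\alpha_1-\alpha_2)=\lambda z\Bigl(\frac1y-\frac1x\Bigr)\ge0.
\]
So $\alpha_1\ge\alpha_2\ge\alpha_0\ge0$. The numbers $g_i=w_i\sum_jw_j\max\{\alpha_i-\alpha_j,0\}$ are therefore
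\[
g_1=\lambda(x-z),\qquad g_2=\lambda(y-z),\qquad g_j=0\quad(j\ge3).
\]
In particular, $\lambda w_t-g_t\le\lambda z$ for every $t$.

We now use the pairwise exchange bound familiar from single-machine scheduling. A pair $\{i,j\}$ contributes at most $w_iw_j\max\{\alpha_i,\alpha_j\}$ to $\Phi$. The pairs containing $t$ fall short of this by a total of $g_t$. Since $2\max\{a,b\}=a+b+|a-b|$,
\[
\Phi\le\frac12\Bigl(1-\sum_jw_jp_j\Bigr)+\frac12\sum_ig_i+\lambda w_t-g_t
\le\frac12\Bigl(1-\sum_jw_jp_j\Bigr)+\frac{\lambda h}2.
\]
Our choice of $z$ ensures that $w_3p_3=\alpha_0z^2$. Using~\eqref{eq:Q1}, we conclude that
\begin{equation}\label{eq:slack}
2(\lambda-\Phi)\ge\lambda(2-h)-1+xp_1+yp_2+\alpha_0z^2=\lambda Q-N.
\end{equation}
If $h\le6/7$, this is nonnegative by Lemma~\ref{lem:scalar}.

Suppose instead that $h>6/7$. We have $p_1\ge x$ and $p_1+p_2=1-\alpha_0D\ge h$. Hence $xp_1+yp_2\ge x^2+y^2\ge h^2/2$. The middle expression in~\eqref{eq:slack} is then at least $\lambda(2-h)-1+h^2/2$. This increases with $h$ for $h\ge\lambda$, and at $h=6/7$ it equals $(56\lambda-31)/49>0$.
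\end{proof}

\begin{corollary}\label{cor:singleton}
In every profile, every lottery satisfies at least one singleton constraint.
\end{corollary}

\begin{proof}
Let $A_{ij}=s_{i\succ j}-\lambda(1-\plu(i))$. Restricting the profile to $S$ cannot lower the plurality score of a member of $S$. Proposition~\ref{prop:singleton}, applied to $P|_S$, therefore supplies the lottery $q_S$ required by Lemma~\ref{lem:subtract}.
\end{proof}

\section{Compressing cuts to singletons}\label{sec:cuts}

For $J\subseteq C$, let $\tail_v(J)$ be the largest suffix of $v$ contained in $J$. A \emph{cut} is a tuple $T=(I,J,U,O)$, where $I,J\subseteq C$ are disjoint, $I\ne\emptyset$, the sets $U,O\subseteq V$ are disjoint, and:
\begin{enumerate}[label=(\alph*)]
\item every voter in $U$ has $I$ as a prefix and $J$ as a suffix;
\item every voter in $O$ ranks all of $I$ above all of $J$.
\end{enumerate}
Its \emph{excess} at a lottery $p$ is $F_T(p)=\E_v\,\phi_v$, where
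\begin{equation}\label{eq:excess}
\phi_v=
\begin{cases}
p(J),&v\in U,\\
0,&v\in O,\\
p(\tail_v(J))-\lambda,&\text{otherwise}.
\end{cases}
\end{equation}
This is an affine function of $p$. In the application, $I$ holds the candidates located at the optimum and $J$ holds those beyond a distance threshold. The voters in $U$ are at the optimum, and those in $O$ are close to it relative to the threshold.

\begin{theorem}[Cut certificate]\label{thm:cuts}
Every profile has a lottery $p$ such that $F_T(p)\le0$ for all cuts $T$.
\end{theorem}

The proof has two steps. The first shows that cuts with $|I|=1$ cannot be violated at every candidate simultaneously. The second shows that a smallest counterexample would produce exactly this situation.

\begin{lemma}\label{lem:merge}
For every profile and every lottery $p$, there is a candidate $i$ such that $F_T(p)\le0$ for all cuts $T$ with $I=\{i\}$.
\end{lemma}

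\begin{proof}
Put
\[
\psi_v(j)=r_v(j)-\lambda\,\one[v\text{ does not rank }j\text{ first}].
\]
The singleton constraint of $j$ says that $\sum_v\psi_v(j)\le0$. Choose $i\in C$ to minimize this sum. Suppose that a cut $(\{i\},J,U,O)$ has positive excess. Then $V'=V\setminus O$ is nonempty and $\sum_{v\in V'}\phi_v>0$.

\emph{Discarding the voters in $O$.}
Every voter ranks $i$ above $\tail_v(J)$, and the voters in $U$ rank $i$ first. Hence $\psi_v(i)\ge\phi_v$ for $v\in V'$. For $v\in O$ and $j\in J$ we have $i\succ_vj$, so $\psi_v(j)\le\psi_v(i)$. Together with the choice of $i$, this gives
\begin{equation}\label{eq:discard}
\sum_{v\in V'}\psi_v(j)\ge\sum_{v\in V'}\psi_v(i)\ge\sum_{v\in V'}\phi_v>0
\qquad\text{for all }j\in J.
\end{equation}

\emph{Merging the candidates outside $J$.}
Form a profile with voters $V'$ and candidates $J\cup\{*\}$. Each voter keeps her order on $J$ and puts $*$ in the position of her least preferred member of $C\setminus J$. Let the new lottery agree with $p$ on $J$ and give $*$ the remaining mass. Write $\psi'_v$ for the resulting scores.

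Mass has only moved downward in each ranking, and a member of $J$ that was first is still first. Thus $\psi'_v(j)\ge\psi_v(j)$ for $j\in J$. The candidates below $*$ are exactly those in $\tail_v(J)$. Every voter in $U$ ranks $*$ first, because $J$ is her suffix. Thus $\psi'_v(*)\ge\phi_v$.

By~\eqref{eq:discard}, the new lottery violates every singleton constraint of the new profile. This contradicts Corollary~\ref{cor:singleton}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:cuts}]
We induct on $|C|$. If $|C|=1$, then $J=\emptyset$ and no excess is positive. Otherwise, let $p$ minimize $\max_TF_T(p)$, and suppose that the minimum is $\eta>0$.

Fix $j\in C$, and let $q$ be the lottery given by induction for $P|_{C\setminus\{j\}}$. If $T=(I,J,U,O)$ has $I\ne\{j\}$, then $(I\setminus\{j\},J\setminus\{j\},U,O)$ is a cut of the restricted profile. For each voter, the tail of the restricted cut contains $\tail_v(J)\setminus\{j\}$. Since $q(j)=0$, it follows that $F_T(q)\le0$.

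For $0<\eps<1$, the lottery $(1-\eps)p+\eps q$ therefore has excess at most $(1-\eps)\eta$ on every cut with $I\ne\{j\}$. There are finitely many cuts. If all cuts with $I=\{j\}$ had $F_T(p)<\eta$, a small $\eps$ would contradict the choice of $p$. So for every $j$, some cut with $I=\{j\}$ has $F_T(p)=\eta>0$. This contradicts Lemma~\ref{lem:merge}.
\end{proof}

\begin{remark}[Finding the lottery]
For a rational $\lambda\ge\lambda_*$, the ellipsoid method finds such a lottery in polynomial time. The singleton constraints are themselves cut constraints, and they imply all cut constraints with $U=\emptyset$. Indeed, such a cut has no positive term if $p(J)\le\lambda$, and otherwise $\phi_v\le r_v(i)-\lambda$ for every $v$ and every $i\in I$. When $U\ne\emptyset$, there are only $O(|V||C|^2)$ choices of $(I,J)$. For each of them, the sets $U$ and $O$ that maximize the excess can be chosen voter by voter.
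\end{remark}

\section{Obstructions are robust}\label{sec:robust}

We now turn to unrestricted metrics. A sample from a lottery can miss a rare candidate that accounts for much of the expected cost. The next lemma rules this out for the lotteries that we need to sample.

\begin{lemma}\label{lem:robust}
Fix a profile $P$ and a lottery $p$. Suppose that for every $i\in\supp(p)$, some metric consistent with some profile $2$-equivalent to $P$ has $\SC(p)>2\SC(i)$. Then every metric consistent with a profile $2$-equivalent to $P$ satisfies
\[
\SC(j)\le162\,\SC(p)\qquad\text{for all }j\in\supp(p).
\]
\end{lemma}

\begin{proof}
In the profile $P$, define $\Psi(j)=\E_v\min\{r_v(j),1/9\}$. It suffices to prove that $\Psi(j)\ge1/81$ on $\supp(p)$. In that case $\sum_lp(l)s_{j\succ l}=\E_vr_v(j)\ge1/81$, and averaging~\eqref{eq:pairwise} gives $\SC(j)/81\le2\SC(p)$.

Let $i$ minimize $\Psi$ on $\supp(p)$, and suppose that $\Psi(i)<1/81$. Let $L=\{v:r_v(i)\le1/9\}$. Then
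\begin{equation}\label{eq:low}
\E_vr_v(i)\le9\Psi(i)<\frac19,
\qquad
\Pr_v[v\in L]\ge1-9\Psi(i)>\frac89.
\end{equation}

\emph{A set that $i$ nearly dominates.}
Take the metric promised for $i$. For $t\ge0$, let $J_t=\{l\in\supp(p):d(i,l)>t\}$ and $\gamma_t=\max_{l\in J_t}s_{l\succ i}$, with $\gamma_t=0$ if $J_t$ is empty. By~\eqref{eq:triangle}, at least a $\gamma_t$ fraction of the voters have $2d(v,i)>t$. Hence
\[
\int_0^\infty\sum_{l\in J_t}p(l)s_{i\succ l}\,dt
\ge\SC(p)-\SC(i)>\SC(i)\ge\frac12\int_0^\infty\gamma_t\,dt.
\]
So for some $t$, the set $J=J_t$ and the number $\gamma=\gamma_t$ satisfy $\sum_{l\in J}p(l)s_{i\succ l}>\gamma/2$. This involves only pairwise fractions, so it holds in $P$, where we work from now on. With $M=p(J)$, it gives $\gamma<2M$. Together with~\eqref{eq:low}, it also gives $\gamma<2/9$.

\emph{This set has a smaller average score.}
Let $m_v=p(\{l\in J:i\succ_vl\})$. Then $\E_v[M-m_v]\le\gamma M$, and so
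\[
\E_v\bigl[m_v\one[v\in L]\bigr]\ge\bigl(\Pr_v[v\in L]-\gamma\bigr)M>\frac23M.
\]
If $i\succ_vl$, then $r_v(i)-r_v(l)$ is the mass of the candidates $l'$ with $i\succ_vl'\succeq_vl$. Counting only those $l'$ that lie in $J$ gives
\[
\sum_{l\in J:\,i\succ_vl}p(l)\bigl(r_v(i)-r_v(l)\bigr)\ge\frac{m_v^2}2.
\]
For $v\in L$, truncation at $1/9$ does not change these differences. For other voters the truncated differences remain nonnegative. A candidate ranked above $i$ exceeds it in truncated score by at most $1/9$. Therefore
\[
\sum_{l\in J}p(l)\bigl(\Psi(l)-\Psi(i)\bigr)
\le\frac19\E_v[M-m_v]-\frac12\E_v\bigl[m_v^2\one[v\in L]\bigr]
\le\frac{\gamma M}9-\frac{2M^2}9<0,
\]
where the second step uses Jensen's inequality. This contradicts the choice of $i$.
\end{proof}

\section{Proof of the main theorems}\label{sec:main}

\begin{proof}[Proof of the upper bound in Theorem~\ref{thm:exact}]
Let $p$ be the lottery from Theorem~\ref{thm:cuts}. Fix a consistent metric and a candidate $o$. Put $I=\{j:d(o,j)=0\}$ and $J_t=\{j:d(o,j)>t\}$ for $t\ge0$. If $j\succeq_vl$, then $d(v,j)\le d(v,o)+d(o,l)$. Hence
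\begin{equation}\label{eq:layer}
d(v,j)-d(v,o)\le\min_{l:\,j\succeq_vl}d(o,l)=\int_0^\infty\one[j\in\tail_v(J_t)]\,dt.
\end{equation}

Suppose first that the spread is at most $3$. Let $U=\{v:d(v,o)=0\}$ and $O_t=\{v:0<2d(v,o)\le t\}$. A voter in $U$ has $d(v,j)=d(o,j)$ for all $j$, so $I$ is her prefix and $J_t$ is her suffix. For $v\in O_t$ and $j\in J_t$, we have $d(v,j)>t-d(v,o)\ge d(v,o)$. So $v$ ranks all of $I$ above $j$, and $(I,J_t,U,O_t)$ is a cut.

For $v\notin U$, the spread bound says that the left side of~\eqref{eq:layer} is at most $2d(v,o)$. The integrand is the indicator of an interval starting at $0$, so we may stop the integral at $t=2d(v,o)$. Since every cut has nonpositive excess,
\begin{align*}
\SC(p)-\SC(o)
&\le\int_0^\infty\E_v\bigl[\one[v\notin O_t]\,p(\tail_v(J_t))\bigr]\,dt\\
&\le\lambda_*\int_0^\infty\Pr_v[2d(v,o)>t]\,dt=2\lambda_*\SC(o).
\end{align*}

Suppose instead that all nonzero distances between candidates equal $\Gamma$. Use the cut $(I,J_0,U,\emptyset)$, where $U$ now consists of all voters with prefix $I$. Every other voter has $2d(v,o)\ge\Gamma$ by~\eqref{eq:triangle}. Thus~\eqref{eq:layer} gives
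\[
\SC(p)-\SC(o)\le\Gamma\,\E_v\,p(\tail_v(J_0))\le\lambda_*\Gamma\Pr_v[v\notin U]\le2\lambda_*\SC(o).\qedhere
\]
\end{proof}

\begin{proof}[Proof of the lower bound in Theorem~\ref{thm:exact}]
We use the metrics and elections of~\cite{CR22}, parametrized to match~\eqref{eq:constant}.

For a candidate $i$, define a metric as follows. Distinct candidates are at distance $2$. A voter who ranks $i$ first is located at $i$. Any other voter is at distance $1$ from $i$ and from the candidates she ranks above it, and at distance $3$ from the rest. Distances between voters are given by shortest paths. This metric is consistent and belongs to both classes. It has $\SC(i)=1-\plu(i)$ and $\SC(j)-\SC(i)=2s_{i\succ j}$.

If a lottery has distortion at most $1+2\lambda$ on these metrics, then averaging with any $w\in\Delta(C)$ gives
\begin{equation}\label{eq:dual}
\min_jH(j)\le\lambda\Bigl(1-\sum_iw_i\plu(i)\Bigr),
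\qquad\text{where }H(j)=\sum_iw_is_{i\succ j}.
\end{equation}

Fix $0\le z\le y\le x\le1/4$, so that $D=1-x-y\ge1/2$. Put
\[
a=\frac{1-(x-\omega)}2,\qquad
b=\frac12\Bigl(1-\frac{y-\omega}D\Bigr),\qquad
c=1-a-b,\qquad
\theta=\frac12\Bigl(1+\frac zD\Bigr).
\]
Since $y^2+z^2\le\omega\le y$, the numbers $a,b,c$ are nonnegative, and $y+z-\omega\le3/8$. Also $\theta\le a+b$, because
\[
2c+\frac zD=x-\omega+\frac{y+z-\omega}D\le\frac14+\frac34=1.
\]

The candidates are $1,2,3$ and a block $Z$ of $n$ others, ordered uniformly at random within the block. The rankings
\[
1\succ\{3,Z\}\succ2,\qquad 2\succ\{3,Z\}\succ1,\qquad 3\succ Z\succ2\succ1
\]
have frequencies $a,b,c$. Voters of the first two types, of total frequency $\theta$, put $Z$ before $3$. All other voters put $3$ before $Z$. Give $1,2,3$ the weights $x,y,z$, and divide the remaining weight $D-z$ equally among $Z$.

Substitution gives $H(1)=(1-a)(1-x)=N/2$ and $H(2)=a(1-y)+cD=N/2$. Next, $H(3)=ax+by+\theta(D-z)$. For $j\in Z$,
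\[
H(j)=ax+by+(1-\theta)z+\frac{D-z}2\Bigl(1-\frac1n\Bigr)=H(3)-\frac{D-z}{2n}.
\]
The identity $\sum_jw_jH(j)=(1-\sum_jw_j^2)/2$ now forces $H(3)=N/2$. Finally,
\[
1-\sum_iw_i\plu(i)=1-z-a(x-z)-b(y-z)=\frac Q2.
\]
Approximate the frequencies by rationals and let $n\to\infty$. By~\eqref{eq:dual}, a rule of distortion $1+2\lambda$ on these metrics must have $\lambda\ge N/Q$. Maximizing over $(x,y,z)$ gives $\lambda\ge\lambda_*$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:local}]
Put $\kappa=\sqrt{\ln k/k}$ and $\rho'=\rho+60\kappa$. If $\rho'\ge3$, a Maximal Lottery suffices by Proposition~\ref{prop:known}(ii). So assume that $\rho'<3$. Then $\kappa<1/60$ and $k\ge10$.

Let $K_i$ be the set of lotteries $p$ with $\SC(p)\le\rho'\SC(i)$ in every metric consistent with a profile $k$-equivalent to $P$. These sets are closed, and we must show that they have a common point. Suppose not. Lemma~\ref{lem:kkm} then gives a lottery $p$ with $p\notin K_i$ for all $i\in\supp(p)$. For each such $i$, choose a $k$-equivalent profile $P_i$ and a consistent metric whose costs $\SC_i$ satisfy
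\[
\SC_i(p)>\rho'\SC_i(i).
\]
By Lemma~\ref{lem:robust}, $\SC_i(j)\le162\SC_i(p)$ for all $i,j\in\supp(p)$.

Draw $j_1,\dots,j_k$ independently from $p$, and let $\widehat p$ be their empirical distribution. Fix an index $a$ and condition on $j_a=i$. The $k-1$ variables $\SC_i(j_b)/(162\SC_i(p))$ with $b\ne a$ are independent, lie in $[0,1]$, and have mean $1/162$. The multiplicative Chernoff bound gives
\[
\Pr\Bigl[\,\sum_{b\ne a}\SC_i(j_b)\le(1-19\kappa)(k-1)\SC_i(p)\Bigr]
\le\exp\Bigl(-\frac{361\kappa^2(k-1)}{324}\Bigr)<\frac1k.
\]
By a union bound over $a$, some sample avoids all $k$ of these events. For that sample and every $i\in\supp(\widehat p)$,
\begin{equation}\label{eq:sampled}
\SC_i(\widehat p)\ge(1-20\kappa)\SC_i(p)>(1-20\kappa)\rho'\SC_i(i)\ge\rho\SC_i(i).
\end{equation}

On $\supp(\widehat p)$, define $A_{ij}=\SC_i(j)-\rho\SC_i(i)$. Every nonempty $S\subseteq\supp(\widehat p)$ has at most $k$ members, so $P|_S$ has a lottery $q_S$ of distortion at most $\rho$. By $k$-equivalence and Proposition~\ref{prop:known}(i), $q_S$ has the same distortion on each $P_i|_S$. Thus $(Aq_S)_i\le0$ for all $i\in S$. Lemma~\ref{lem:subtract} gives $(A\widehat p)_i\le0$ for some $i\in\supp(\widehat p)$, contradicting~\eqref{eq:sampled}.
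\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:computable}]
The first two inequalities follow from the definitions. For the third, apply Theorem~\ref{thm:local} to each equivalence class with $\rho=\rcand_k$, which is at least $2$~\cite{AP17}.

For each $m\le k$, describe a profile by its distribution $\pi$ over the $m!$ rankings. By Proposition~\ref{prop:known}(i), the statement $\rcand_k\le1+2\lambda$ says that for every such rational $\pi$, some $p$ satisfies a semialgebraic inequality for all $\xi$. By continuity and compactness of $\Delta(C)$, allowing real $\pi$ does not change its truth. For rational $\lambda$, the statement is therefore decidable in the first-order theory of the reals~\cite{Tarski51}. Choose $k$ with $60\sqrt{\ln k/k}\le\eps/2$, and locate $\rcand_k$ to within $\eps/2$ by bisection.
\end{proof}

\subsection{The value of the constant}\label{sec:constant}

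\begin{proof}[Proof of Lemma~\ref{lem:scalar}]
The case $h=0$ has $N=1$ and $Q=2$, so assume that $0<h\le6/7$. Let $\mu=0.55635$ and $\delta_0=\mu zh/((1+\mu)(2-h))$. We first prove that
\begin{equation}\label{eq:stability}
\mu Q-N>0.01\,(1-2.425h)^2+0.75\,(\delta-\delta_0)^2.
\end{equation}

Put $\zeta=D/h\ge1/6$ and $\tau=z/h$. In~\eqref{eq:Q2}, use
\[
x^2+y^2=\frac{h^2+\delta^2}2,\qquad W\le\frac{h-2z}D,\qquad ye\le\frac{\delta h}{2-h}.
\]
Complete the square in $\delta$, and note that $\mu^2/(2+2\mu)<0.1$. This gives
\[
\mu Q-N\ge h^2B+\frac{1+\mu}2(\delta-\delta_0)^2,
\]
where
\[
B=(2\mu-1)\zeta^2+(3\mu-2)\zeta+\frac{3\mu-1}2-\mu\tau+\tau^2-\frac{\mu\tau^2(1-2\tau)}\zeta-\frac{0.1\,\tau^2}{(1+2\zeta)^2}.
\]

We eliminate $\tau$ with two inequalities. The first is
\[
0.018+0.06\tau-\tau^2(1-2\tau)=(\tau-0.3)^2(2\tau+0.2)\ge0.
\]
The second is $\tau^2\le\frac{17}{16}\tau_0^2+17(\tau-\tau_0)^2$ with $\tau_0=\frac\mu2(1+0.06/\zeta)$, which we apply to the last term of $B$. Complete the square in $\tau$ and use $1.7<(1+2\zeta)^2$. After rounding coefficients downward, we get $B\ge f(\zeta)-g(\zeta)$, where
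\[
f(\zeta)=0.1127\zeta^2-0.33095\zeta+0.257143-\frac{0.019301}\zeta-\frac{0.000279}{\zeta^2},
\qquad
g(\zeta)=\frac{17\,\tau_0^2}{160(1+2\zeta)^2}.
\]

Let $\zeta_0=1.425$ and $u=\zeta-\zeta_0$. We have the exact expansion
\[
f(\zeta)=f(\zeta_0)+f'(\zeta_0)u
+u^2\Bigl(0.1127-\frac{0.019301}{\zeta\zeta_0^2}-\frac{0.000279\,(2\zeta+\zeta_0)}{\zeta^2\zeta_0^3}\Bigr).
\]
Here $f(\zeta_0)>0.000708$ and $|f'(\zeta_0)|<0.0001$. The bracket increases with $\zeta$ and exceeds $0.049$ at $\zeta=1/6$. Hence $f(\zeta)\ge0.0007+0.04u^2$.

The function $g$ is decreasing, with
\[
g(1/6)<0.0086,\qquad g(1/3)<0.0042,\qquad g(1)<0.00103,\qquad g(1.31)<0.00069.
\]
On the intervals $[1/6,1/3]$, $[1/3,1]$, $[1,1.31]$, and $[1.31,\infty)$, the quantity $0.0007+0.03u^2$ is at least $0.03$, $0.006$, $0.00109$, and $0.0007$, respectively. So $g(\zeta)<0.0007+0.03u^2$ throughout, and $B>0.01u^2$. Since $hu=1-2.425h$, this proves~\eqref{eq:stability}.

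On the domain of~\eqref{eq:constant} we have $N>0$. So~\eqref{eq:stability} gives $Q>0$ there, and $\lambda_*<\mu$. At $(x,y,z)=(0.21,0.2,0.12)$ we have $N=0.9015$ and $Q<1.62049$, so $\lambda_*>0.5563$.

Finally, suppose that $\lambda_*Q<N$ at some point with $h\le6/7$. By~\eqref{eq:Q2} we have $Q\le2$, so $\mu Q-N<10^{-4}$. Then~\eqref{eq:stability} gives $h<0.454$ and $\delta<\delta_0+0.012$. Since $z\le h/2$, we have $\delta_0<0.024$. Thus $x=(h+\delta)/2<1/4$. The point lies in the domain of~\eqref{eq:constant}, contradicting the definition of $\lambda_*$.
\end{proof}

\section{Discussion}\label{sec:discussion}

The proof of Theorem~\ref{thm:exact} explains the shape of the known hard instance. An optimal response to the adversary gives extra probability to the two heaviest candidates, just enough that ranking either one first is worth no more than ranking the third first. Any further heavy candidate only helps the rule. This is why the extremal election has three distinguished candidates and many negligible ones.

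The proof also locates the remaining difficulty. It applies whenever each voter is either at the optimal candidate $o$ or has all candidates within distance $3d(v,o)$. A counterexample to the conjecture must therefore use voters who are close to $o$ without being at it. Such voters contribute cost at thresholds beyond $2d(v,o)$, so Lemma~\ref{lem:merge} cannot discard them. They also need not rank $o$ first, so it cannot count them as supporters. By Corollary~\ref{cor:computable}, if $\rho^\star\ge\rCR+\eps$, then there is a counterexample with $O(\eps^{-2}\log(1/\eps))$ candidates.

The main open question is whether $\rho^\star=\rCR$. It would also be useful to know whether the error in Theorem~\ref{thm:local} can be reduced to $O(1/k)$, and whether a rule with a simple direct description satisfies the cut certificate.

\section*{AI-Use Disclosure}
This paper was written by an AI system. Its proofs have not been machine-verified. The numerical estimates behind the bounds on $\rCR$ are displayed in Section~\ref{sec:constant} and can be checked by hand.

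\end{document}
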